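\documentclass{article}
\usepackage[left=1.25in,right=1.25in,top=1.2in,bottom=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Diff}{\operatorname{Diff}_0}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Xc}{\mathfrak X_c}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\newcommand{\sP}{\mathsf P}
\newcommand{\xc}[1]{\vspace{.1cm}\noindent{\em #1} }

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{Diffeomorphisms Isotopic to the Identity\\ are Products of Gradient Flows}
\author{Claude}
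\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M$ be a connected Riemannian or pseudo-Riemannian manifold. We show that every diffeomorphism of $M$ that is isotopic to the identity with compact support is a finite composition of time-one maps of gradient vector fields. This answers a question of Kazandjian, Mohsen, and Pozzoli, who proved for compact $M$ that such compositions are dense. More generally, if the flows of the vector fields in the image of a linear differential operator generate a dense subgroup, then they generate the whole group. In particular, the result extends to sub-Riemannian gradients. On closed Riemannian manifolds, we also obtain factorizations into optimal transport maps.
\end{abstract}

\section{Introduction and main results}\label{sec:intro}

Let $M$ be a smooth, connected manifold without boundary, of dimension $n\geq1$. We write $\Xc(M)$ for the Lie algebra of compactly supported smooth vector fields, and $\Diff(M)$ for the group of smooth diffeomorphisms that are joined to the identity by a compactly supported smooth isotopy. The flow of $V\in\Xc(M)$ is denoted by $e^{tV}$. A smooth, nondegenerate, symmetric bilinear form $g$ on $TM$, of any signature, assigns to each function $f$ its {\it gradient} $\nabla f$, given by $g(\nabla f,\cdot)=df$. We call $e^{\nabla f}$, for $f\in C_c^\infty(M)$, a {\it gradient flow}.

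For compact $M$, Kazandjian, Mohsen, and Pozzoli~\cite{KMP} showed that the gradient flows generate a dense subgroup of $\Diff(M)$, and they left open whether this subgroup is all of $\Diff(M)$. Our first theorem gives a positive answer, without assuming compactness.

\begin{mainthm}\label{thm:A}
For every $(M,g)$ as above and every $\psi\in\Diff(M)$, there are finitely many functions $f_1,\dots,f_N\in C_c^\infty(M)$ such that
$\psi=e^{\nabla f_N}\circ\cdots\circ e^{\nabla f_1}$.
\end{mainthm}

The passage from density to equality uses nothing about the gradient except that it is a differential operator. Let $E$ be a real vector bundle over $M$, and let $\cD$ be a linear differential operator, of finite order and with smooth coefficients, that sends sections of $E$ to vector fields. Let $G_\cD$ be the group generated by the maps $e^{\cD s}$, where $s$ ranges over the space $\Gamma_c(E)$ of compactly supported smooth sections. We call a subgroup $G\subseteq\Diff(M)$ {\it jet-dense} if, for all $x\in M$ and $k\geq0$, the $k$-jet at $x$ of any element of $\Diff(M)$ is a limit of $k$-jets at $x$ of elements of $G$. A subgroup that is dense for the $C^\infty$-topology is jet-dense.

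\begin{mainthm}\label{thm:B}
If $\cD\neq0$, then the only jet-dense subgroup of $\Diff(M)$ that contains $G_\cD$ is $\Diff(M)$ itself. In particular, $G_\cD=\Diff(M)$ if and only if $G_\cD$ is dense.
\end{mainthm}

The proofs bear some resemblance to the method by which Jiang and Chen~\cite{JC} generate the algebraic vector fields on a compact homogeneous space from two elements $W_1,W_2$. There, the brackets $\ad_{W_1}^iW_2$ stay in a finite-dimensional module. Polynomial interpolation, as in Kuranishi's work~\cite{Kuranishi}, splits $W_2$ into components whose translates span this module, and a degree-growth theorem (see also~\cite{JC3}) supplies the multiples by functions. We work with the differential operators of bounded order from functions to vector fields. These are the sections of a vector bundle of finite rank, on which all diffeomorphisms act. Our argument then turns on three points.
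\begin{enumerate}
\item Certain brackets of two fields in the image of $\cD$ are polynomials in a parameter. Interpolation isolates the leading coefficient, which contains an arbitrary function as a factor (Lemma~\ref{lem:multiples}). This yields a test for density.
\item The translates of any one nonzero operator span a space that contains all operators of order zero (Lemma~\ref{lem:lower}).
\item The iterated Lie derivatives of $\cD$ along a vector field satisfy a polynomial relation. Dividing the polynomial by a linear factor, as one does to form a Lagrange polynomial, gives an exact antiderivative along the flow (Lemma~\ref{lem:divide}).
\end{enumerate}
The third point removes the main obstacle. The derivative of $V\mapsto e^V$ is an average along orbits, and so it is not a differential operator; on suitable variations, the antiderivative turns it into one. The Nash--Moser theorem then shows that any diffeomorphism near the identity agrees {\it on a small ball} with an element of the group. We have no control of this element outside the ball, but Thurston's simplicity theorem makes such control unnecessary.

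We record two consequences. A family of vector fields is {\it bracket-generating} if its members and their iterated brackets span every tangent space.

\begin{maincor}\label{cor:C}
Let $b\colon T^*M\to TM$ be a smooth bundle map. Suppose that the quadratic form $\xi\mapsto\langle\xi,b\xi\rangle$ is nonzero on each cotangent space and that the fields $b(df)$ are bracket-generating. Then the maps $e^{b(df)}$, for $f\in C_c^\infty(M)$, generate $\Diff(M)$. This applies, in particular, to the horizontal gradients of any bracket-generating sub-Riemannian structure.
\end{maincor}

\begin{proof}
The operator $\cD f=b(df)$ has order one and principal symbol $b$. The assumptions are conditions (S1) and (S2) of Theorem~\ref{thm:lie} below, so $G_\cD$ is jet-dense, and Theorem~\ref{thm:B} applies.
\end{proof}

\begin{maincor}\label{cor:D}
If $M$ is compact, then the number of factors in Theorem~\ref{thm:A} can be bounded uniformly on a neighborhood of the identity, and hence on every compact subset of $\Diff(M)$.
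\end{maincor}

\begin{proof}
The set $S_N$ of products of $N$ gradient flows is closed under inversion. It is a continuous image of $C^\infty(M)^N$ in the Polish group $\Diff(M)$, so it has the Baire property. By Theorem~\ref{thm:A}, the sets $S_N$ cover the group, so one of them is not meager. By Pettis' theorem~\cite[Theorem~9.9]{Kechris}, $S_{2N}=S_N^{-1}S_N$ is then a neighborhood of the identity. Finitely many translates of it cover any compact set.
\end{proof}

For control theory, Theorem~\ref{thm:A} means that the system $\dot x=\nabla f_t(x)$, with the potential as control, is {\it exactly} controllable on $\Diff(M)$ in any positive time. The control can be taken smooth in $t$, by running the factors one after another with time cutoffs. Approximate controllability on diffeomorphism groups is known in many cases; see~\cite{AS,DeTurck,JC,KMP}, and~\cite{BP} for the use of gradient flows in the control of Schr\"odinger equations. Finitely many flows, such as the two in~\cite{JC}, never give exact controllability on a compact manifold, because they generate a $\sigma$-compact group. Theorem~\ref{thm:B} shows that, once they generate a dense subgroup, it is enough to add the flows coming from any one nonzero operator, however small its support.

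The closest earlier result on exact generation is due to Agrachev and Caponigro~\cite{AC}: on a compact manifold, a bracket-generating family that is stable under multiplication by smooth functions generates $\Diff(M)$ through its flows. Related decompositions appear in~\cite{HT}. This is the case of operators of order zero, and gradients lack the required stability when $n\geq2$. Khesin and Lee~\cite{KL} proved a Moser theorem for horizontal flows, which prescribes the image of a volume form, whereas Corollary~\ref{cor:C} prescribes the diffeomorphism. The inversion of an underdetermined differential operator by linear algebra, followed by Nash's implicit function theorem, is a technique of Gromov~\cite[Section~2.3.8]{Gromov}. He applied it to subgroups of diffeomorphism groups in his maximality theorem for symplectomorphisms~\cite[Section~3.4.4]{Gromov}, and Subsection~\ref{ssec:local} follows this line. For gradients on compact manifolds, the density statement of Section~\ref{sec:growth} is due to~\cite{KMP}; we prove it in the generality needed here.

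The paper has three further sections. Section~\ref{sec:growth} establishes the test for density. Section~\ref{sec:families} proves a criterion for a jet-dense subgroup to be the whole group, and deduces Theorems~\ref{thm:A} and~\ref{thm:B}. Section~\ref{sec:transport} applies the same criterion to optimal transport.

\xc{Notation:}
A {\it ball} is an open subset of $M$ that is a round ball in some chart, with closure inside the chart. For a ball $O$, we regard $\Diff(O)$ as a subgroup of $\Diff(M)$. The pull-back of functions and vector fields by a diffeomorphism $c$ is written $c^*$. We set $L_VW:=[V,W]$, so that $\frac{d}{dt}(e^{tV})^*W=(e^{tV})^*L_VW$. For functions $\xi,\eta$,
\begin{equation}\label{eq:bracket}
[\xi V,\eta W]=\xi\eta[V,W]+\xi(V\eta)W-\eta(W\xi)V.
\end{equation}
If $\Phi(f)$ is a diffeomorphism depending smoothly on a vector $f$, its {\it logarithmic derivative} in the direction $k$ is the vector field
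$$
\dot\Phi_f(k)(x):=\bigl(d_x\Phi(f)\bigr)^{-1}\frac{d}{dt}\Big|_{t=0}\Phi(f+tk)(x).
$$
By the chain rule, the logarithmic derivative of $\Phi\circ\Psi$ is $\dot\Psi+\Psi^*\dot\Phi$.

\section{Degree growth for differential operators}\label{sec:growth}

This section gives conditions on the principal symbol of $\cD$ under which $G_\cD$ is jet-dense. Let $\cD$ have order at most $m$. For $a\in C^\infty(M)$ and $s\in\Gamma_c(E)$, the field $e^{-\tau a}\cD(e^{\tau a}s)$ is a polynomial of degree at most $m$ in $\tau\in\R$. Its coefficient of $\tau^m$ is
$$
Z_{a,s}:=\sigma(da)s,
$$
where $\sigma$ is the principal symbol. Let $\cL\subseteq\Xc(M)$ be the Lie algebra generated by the fields $\cD s$.

\begin{theorem}\label{thm:lie}
Assume the following:
\begin{enumerate}
\item[\rm(S1)] for each $x\in M$, there are $\xi\in T_x^*M$ and $e\in E_x$ with $\langle\xi,\sigma(\xi)e\rangle\neq0$;
\item[\rm(S2)] the fields $Z_{a,s}$ are bracket-generating.
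\end{enumerate}
Then $\cL=\Xc(M)$, and $G_\cD$ is jet-dense.
\end{theorem}

Condition (S1) cannot be omitted: the Hamiltonian vector fields of a symplectic form satisfy (S2), but their flows preserve the form.

\subsection{Multiples by functions}

We use Lagrange interpolation in the following form. If a vector-valued polynomial of degree at most $k$ takes values in a linear subspace at $k+1$ distinct points, then all its coefficients lie in that subspace.

\begin{lemma}\label{lem:multiples}
For all $a,\varphi\in C^\infty(M)$ and $s\in\Gamma_c(E)$, the field $\varphi\,(Z_{a,s}a)\,Z_{a,s}$ lies in $\cL$.
\end{lemma}

\begin{proof}
Put $Z:=Z_{a,s}$, $X_\tau:=e^{-\tau a}\cD(e^{\tau a}s)$, and $Y_\tau:=e^{\tau a}\cD(e^{-\tau a}\varphi s)$. The terms of degree $m$ in $X_\tau$ and $Y_\tau$ are $\tau^mZ$ and $(-\tau)^m\varphi Z$. By~\eqref{eq:bracket},
$$
[\cD(e^{\tau a}s),\cD(e^{-\tau a}\varphi s)]=[X_\tau,Y_\tau]-\tau(X_\tau a)Y_\tau-\tau(Y_\tau a)X_\tau .
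$$
The left side is in $\cL$ for every $\tau$. The right side is a polynomial in $\tau$ whose coefficient of $\tau^{2m+1}$ is $2(-1)^{m+1}\varphi(Za)Z$.
\end{proof}

\begin{lemma}\label{lem:module}
Under {\rm(S1)}, we have $\varphi Z_{a,s}\in\cL$ for all $a,\varphi\in C^\infty(M)$ and $s\in\Gamma_c(E)$.
\end{lemma}

\begin{proof}
Since $s$ has compact support, a partition of unity reduces the claim to functions $\varphi$ supported in a small neighborhood of a given point $x$. Choose $a_0,s_0$ with $(Z_{a_0,s_0}a_0)(x)\neq0$, and put
$$
Z_\tau:=Z_{a+\tau a_0,\,s+\tau s_0},\qquad w_\tau:=Z_\tau(a+\tau a_0).
$$
The field $Z_\tau$ has degree at most $m+1$ in $\tau$. The polynomial $w_\tau(x)$ is nonzero, since its coefficient of $\tau^{m+2}$ is $(Z_{a_0,s_0}a_0)(x)$. Take $m+2$ distinct values of $\tau$ and a neighborhood of $x$ on which the corresponding functions $w_\tau$ have no zeros. If $\varphi$ is supported in this neighborhood, then Lemma~\ref{lem:multiples}, applied with $\varphi/w_\tau$, gives $\varphi Z_\tau\in\cL$ for these values of $\tau$. Interpolation gives $\varphi Z_0\in\cL$.
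\end{proof}

\subsection{Proof of Theorem~\ref{thm:lie}}

\begin{proof}
Let $I$ be the set of $V\in\cL$ such that $\varphi V\in\cL$ for all $\varphi\in C^\infty(M)$. It is a $C^\infty(M)$-module, and it is an ideal of $\cL$, because $\varphi[W,V]=[W,\varphi V]-(W\varphi)V$. By Lemma~\ref{lem:module} and (S2), the values of its elements span every tangent space. A partition of unity gives $I=\Xc(M)$, and so $\cL=\Xc(M)$.

Fix $x$ and $k$. Let $J$ be the manifold of $k$-jets at $x$ of local diffeomorphisms of $M$, with arbitrary target, and let $J_0$ be the connected component of the jet of the identity. The group $\Diff(M)$ acts on $J_0$ by composition. The induced lift of vector fields from $M$ to $J_0$ preserves brackets, and the lifts of the elements of $\Xc(M)$ span each tangent space of $J_0$. Hence the lifts of the fields $\cD s$ are bracket-generating. By the Chow--Rashevskii theorem~\cite[Chapter~5]{ASachkov}, $G_\cD$ acts transitively on $J_0$. In particular, it is jet-dense.
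\end{proof}

\section{Differential families and the proofs of Theorems~\ref{thm:A} and~\ref{thm:B}}\label{sec:families}

We first state a criterion for a jet-dense subgroup to be all of $\Diff(M)$, and we prove it in Subsections~\ref{ssec:translates} and~\ref{ssec:local}. In Subsection~\ref{ssec:flows}, we check that it applies to any subgroup containing $G_\cD$.

\subsection{The criterion}\label{ssec:criterion}

We use the category of tame Fr\'echet spaces and smooth tame maps of Hamilton~\cite{Hamilton}. The spaces of smooth functions on a closed ball or on a closed manifold are tame. Nonlinear differential operators, composition of maps, and inversion of diffeomorphisms are smooth tame, as are composites of smooth tame maps~\cite[Sections~II.1--II.2]{Hamilton}. Whenever we speak of tameness, all diffeomorphisms involved are supported in one compact set. We regard them as diffeomorphisms of a closed manifold that contains a neighborhood of this set, such as the double of a large compact domain in $M$. Two further results are needed.

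\xc{Nash--Moser theorem}\cite[Theorem~III.1.1.3]{Hamilton}.
Let $\Theta$ be a smooth tame map from an open subset of a tame space to a tame space. If the derivative of $\Theta$ has a smooth tame family of right inverses, then $\Theta$ is locally surjective.

\xc{Simplicity and fragmentation}\cite{Thurston}, \cite[Chapter~2]{Banyaga}.
For every ball $O$, the group $\Diff(O)$ is simple. For every cover of $M$ by balls $O_i$, the subgroups $\Diff(O_i)$ generate $\Diff(M)$.

\begin{definition}\label{def:family}
Let $B',B$ be balls with $\overline{B'}\subseteq B$, and let $\cU$ be an open neighborhood of $0$ in $C^\infty(\overline B)$. Consider a smooth tame map $\Phi\colon\cU\to\Diff(M)$ whose values are supported in a fixed compact set. We call $\Phi$ a {\it differential family over $B'$} if, for $f\in\cU$, there are linear differential operators on $B'$, namely $Q_f$ from functions to functions and $P_f$ from functions to vector fields, such that:
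\begin{enumerate}
\item[(F1)] their orders are bounded, and their coefficients at $x$ are smooth functions of $x$ and of a jet of $f$ at $x$ of fixed order;
\item[(F2)] $\dot\Phi_f(Q_fh)=P_fh$ on $B'$, for all $h\in C_c^\infty(B')$;
\item[(F3)] $P_0\neq0$.
\end{enumerate}
\end{definition}

Nothing is required of $\dot\Phi_f(Q_fh)$ outside $B'$.

\begin{theorem}\label{thm:criterion}
Let $G$ be a jet-dense subgroup of $\Diff(M)$ that contains the image of a differential family over $B'$. Suppose that $G\cap\Diff(O)\neq\{\id\}$ for every ball $O\subseteq B'$. Then $G=\Diff(M)$.
\end{theorem}

\subsection{Translates of an operator}\label{ssec:translates}

In a chart, a differential operator $P$ of order at most $m$ from functions to vector fields can be written uniquely as
\begin{equation}\label{eq:normal}
Ph=\sum_{|\alpha|\leq m}\partial^\alpha(p_\alpha h),
\end{equation}
with $\R^n$-valued coefficients $p_\alpha$. If $a$ is a function, then the operator $P\circ a\colon h\mapsto P(ah)$ has coefficients $ap_\alpha$. With this multiplication by functions, these operators are therefore the sections of a vector bundle $\sP_m$ of finite rank. We write $P[x]\in\sP_{m,x}$ for the value of $P$ at $x$; in a chart, it is the tuple $(p_\alpha(x))_\alpha$. The operators of order zero, $h\mapsto hW$, form a subbundle $TM\subseteq\sP_m$. The purpose of~\eqref{eq:normal} is that an identity $\sum_jP_j\circ a_j=P$ between operators is equivalent to the pointwise linear system
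\begin{equation}\label{eq:pointwise}
\sum_ja_j(x)P_j[x]=P[x],
\end{equation}
in which no derivative of the $a_j$ occurs.

For a diffeomorphism $c$, put $c^*P:=c^*\circ P\circ(c^*)^{-1}$. Since $c^*(P\circ a)=(c^*P)\circ(c^*a)$, pull-back induces linear isomorphisms $\sP_{m,c(x)}\to\sP_{m,x}$, which preserve the subbundle $TM$. By the chain rule, $(c^*P)[x]$ depends smoothly on a finite jet of $c$ at $x$. Differentiation along a flow gives
$$
\ad_VP:=\frac{d}{dt}\Big|_{t=0}(e^{tV})^*P=L_V\circ P-P\circ V,
$$
and this operator again has order at most $m$.

\begin{lemma}\label{lem:lower}
Let $p\in M$. Every nonzero subspace $U\subseteq\sP_{m,p}$ that is invariant under the stabilizer of $p$ in $\Diff(M)$ contains $T_pM$.
\end{lemma}

\begin{proof}
Use coordinates centered at $p$, and let $\delta$ be the Dirac distribution at the origin. We identify $P[p]$ with the distributional vector field $u:=P\delta=\sum_\alpha p_\alpha(0)\partial^\alpha\delta$. If $X\in\Xc(M)$ vanishes at $p$, then $X\delta=-(\operatorname{div}X)(0)\,\delta$. Hence $U$ is invariant under
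\begin{equation}\label{eq:action}
u\mapsto(\ad_XP)\delta=(X\cdot\partial)u-(u\cdot\partial)X+(\operatorname{div}X)(0)\,u.
\end{equation}

Suppose that $u\in U$ has order exactly $l\geq1$. Choose a linear form $\ell=\sum_i\ell_ix_i$ such that
$$
w:=\sum_{|\alpha|=l}\ell_1^{\alpha_1}\cdots\ell_n^{\alpha_n}\,p_\alpha(0)\neq0,
$$
and a vector $v$ with $\ell(v)=1$. Let $X=\ell(x)^{l+1}v/(l+1)!$ near the origin. The product $\ell(x)^j\,\partial^\beta\delta$ equals $(-1)^jj!\,\ell_1^{\beta_1}\cdots\ell_n^{\beta_n}\,\delta$ if $|\beta|=j$, and it vanishes if $|\beta|<j$. Therefore~\eqref{eq:action} sends $u$ to
$$
(-1)^{l+1}\bigl(w+\ell(w)v\bigr)\,\delta .
$$
This is nonzero: applying $\ell$ to $w+\ell(w)v$ gives $2\ell(w)$, and if $\ell(w)=0$, the vector equals $w$. So, in all cases, $U$ contains an element $w'\delta$ with $w'\neq0$. For $X=Ax$ near the origin, \eqref{eq:action} sends $w'\delta$ to $-(Aw')\delta$. Since the matrix $A$ is arbitrary, $U$ contains $T_pM$.
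\end{proof}

\subsection{Realization on a ball}\label{ssec:local}

\begin{proposition}\label{prop:local}
Let $G$ be a jet-dense subgroup that contains the image of a differential family $\Phi$ over $B'$. Then there is a ball $B_1\subseteq B'$ such that every smooth map $\overline{B_1}\to M$ that is sufficiently $C^\infty$-close to the inclusion is the restriction of an element of $G$.
\end{proposition}

\begin{proof}
Let $m$ bound the orders of the operators $P_f$, and fix $p\in B'$. The proof has four steps.

\xc{Step 1: the span of the translates.}
For $x\in M$, let
$$
U_x:=\operatorname{span}\{(c^*P_f)[x]\mid f\in\cU,\ c\in\Diff(M),\ c(x)\in B'\}\subseteq\sP_{m,x}.
$$
Then $c^*U_{c(x)}=U_x$ for all $c\in\Diff(M)$. Since $\Diff(M)$ acts transitively on $M$, the spaces $U_x$ have a common dimension $d$, and $d\geq1$ by (F3). By Lemma~\ref{lem:lower},
\begin{equation}\label{eq:contains}
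T_xM\subseteq U_x\qquad\text{for all }x\in M.
\end{equation}
Choose $f_j^0\in\cU$ and $c_j\in\Diff(M)$ with $c_j(p)\in B'$, for $j=1,\dots,d$, such that the vectors $(c_j^*P_{f_j^0})[p]$ are linearly independent. This is an open condition on finite jets of the $c_j$ at $p$. As $G$ is jet-dense, we may take all $c_j$ in $G$.

\xc{Step 2: a product of conjugates.}
For $\mathbf f=(f_1,\dots,f_d)\in\cU^d$, define the following elements of $G$:
$$
\gamma_j:=c_j^{-1}\circ\Phi(f_j^0)^{-1}\circ\Phi(f_j)\circ c_j,\qquad
\Gamma(\mathbf f):=\gamma_d\circ\cdots\circ\gamma_1,\qquad
\kappa_j:=c_j\circ\gamma_{j-1}\circ\cdots\circ\gamma_1.
$$
They are smooth tame functions of $\mathbf f$. At $\mathbf f^0:=(f_1^0,\dots,f_d^0)$, we have $\Gamma=\id$ and $\kappa_j=c_j$. The product rule gives
\begin{equation}\label{eq:product}
\dot\Gamma_{\mathbf f}(k_1,\dots,k_d)=\sum_{j=1}^d\kappa_j^*\bigl(\dot\Phi_{f_j}(k_j)\bigr).
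\end{equation}
Put $R_j:=\kappa_j^*P_{f_j}$. In a chart at $p$, some $d\times d$ minor of the matrix with columns $R_j[x]$ is nonzero at $(\mathbf f,x)=(\mathbf f^0,p)$. Choose concentric balls $B_1,B_2$ about $p$ with $\overline{B_1}\subseteq B_2\subseteq B'$, and a neighborhood $\mathcal V$ of $\mathbf f^0$, so that the following hold for $\mathbf f\in\mathcal V$:
\begin{itemize}
\item this minor has no zeros on $\overline{B_2}$;
\item the sets $\kappa_j(\overline{B_2})$ lie in a fixed compact subset of $B'$;
\item $\Gamma(\mathbf f)$ maps $\overline{B_1}$ into $B_2$.
\end{itemize}

\xc{Step 3: solving the linearized equation.}
Let $\mathbf f\in\mathcal V$ and $x\in\overline{B_2}$. The $d$ vectors $R_j[x]$ are independent, and they lie in $U_x$ by the definition of this space. Hence they form a basis of $U_x$. By~\eqref{eq:contains} and~\eqref{eq:pointwise}, there are unique functions $a_{ij}$ on $\overline{B_2}$ such that
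\begin{equation}\label{eq:inverse}
\sum_{j=1}^dR_j(a_{ij}h)=h\,\frac{\partial}{\partial x_i}\qquad\text{for all }h\in C^\infty(B_2)\text{ and }i=1,\dots,n.
\end{equation}
They are given by Cramer's rule for the chosen minor. By (F1), they are smooth and depend on $\mathbf f$ in a smooth tame way.

Given $Y\in C^\infty(\overline{B_1},\R^n)$, let $\hat Y$ be its extension by Seeley's operator~\cite{Seeley}, cut off so as to be supported in a fixed compact subset of $B_2$. The map $Y\mapsto\hat Y$ is linear and bounded in each $C^k$-norm, so it is tame. Set
\begin{equation}\label{eq:k}
h_j:=\sum_{i=1}^na_{ij}\hat Y^i,\qquad k_j:=Q_{f_j}(h_j\circ\kappa_j^{-1}),
\end{equation}
extended by zero. Then $h_j\circ\kappa_j^{-1}\in C_c^\infty(B')$. Since $\kappa_j(B_2)\subseteq B'$, it follows from~\eqref{eq:product}, (F2), and~\eqref{eq:inverse} that
\begin{equation}\label{eq:solved}
\dot\Gamma_{\mathbf f}(k_1,\dots,k_d)=\sum_{j=1}^dR_jh_j=\hat Y\qquad\text{on }B_2.
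\end{equation}

\xc{Step 4: the nonlinear equation.}
In the coordinates of $B_2$, the formula $\Theta(\mathbf f):=\Gamma(\mathbf f)|_{\overline{B_1}}$ defines a smooth tame map $\Theta\colon\mathcal V\to C^\infty(\overline{B_1},\R^n)$, and $\Theta(\mathbf f^0)$ is the inclusion. Its derivative in the direction $\mathbf k$ is $d\Gamma(\mathbf f)\cdot\dot\Gamma_{\mathbf f}(\mathbf k)$, restricted to $\overline{B_1}$. By~\eqref{eq:solved}, a right inverse of the derivative is obtained by sending $Z$ to the tuple~\eqref{eq:k} associated with $Y=(d\Gamma(\mathbf f))^{-1}Z$. This family of right inverses is built from differential operators, compositions, inversions, and the extension operator, so it is smooth tame. By the Nash--Moser theorem, the image of $\Theta$ contains a neighborhood of the inclusion.
\end{proof}

The criterion now follows from a normality argument.

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
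Let $B_1$ be as in Proposition~\ref{prop:local}, and put $H:=G\cap\Diff(B_1)$. If $\psi\in\Diff(B_1)$ is close enough to the identity, then some $\gamma\in G$ agrees with $\psi$ on $\overline{B_1}$. Every $\eta\in H$ is supported in $B_1$, so
$$
\psi\circ\eta\circ\psi^{-1}=\gamma\circ\eta\circ\gamma^{-1}\in H.
$$
By subdividing an isotopy, any element of $\Diff(B_1)$ can be written as a product of such maps $\psi$. Thus $H$ is normal in $\Diff(B_1)$. It is nontrivial by assumption, and simplicity gives $H=\Diff(B_1)$.

Consequently, $G$ contains $\Diff(c(B_1))$ for every $c\in G$. Since $G$ is jet-dense, each $G$-orbit in $M$ is dense and meets $B_1$. The balls $c(B_1)$ therefore cover $M$, and fragmentation gives $G=\Diff(M)$.
\end{proof}

\subsection{Integration along a flow}\label{ssec:flows}

It remains to find a differential family inside $G_\cD$. We begin with a standard property of flows.

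\begin{lemma}\label{lem:flow}
On a closed manifold, the map $V\mapsto e^V$ is smooth tame. Its logarithmic derivative at $V$ in the direction $W$ is
\begin{equation}\label{eq:average}
\int_0^1(e^{tV})^*W\,dt .
\end{equation}
\end{lemma}

\begin{proof}
Smoothness and~\eqref{eq:average} follow from the smooth dependence of solutions of differential equations on parameters and from variation of constants. Embed the manifold in a Euclidean space, and let $V$ range over a $C^1$-bounded set. Then the maps $e^{tV}$, for $|t|\leq1$, are $C^1$-bounded. The tame estimate for compositions~\cite[Section~II.2.3]{Hamilton} gives
$$
\|V\circ e^{tV}\|_{C^k}\leq C_k\bigl(1+\|V\|_{C^k}+\|e^{tV}\|_{C^k}\bigr),
$$
and Gronwall's inequality yields $\|e^{tV}\|_{C^k}\leq C_k'(1+\|V\|_{C^k})$, uniformly in $|t|\leq1$. By~\eqref{eq:average} and induction, every derivative of $V\mapsto e^V$ is obtained from these flows by differential operators, compositions, and integrations in time. So all derivatives are tame.
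\end{proof}

The next lemma produces variations for which the integral~\eqref{eq:average} can be computed. In it, $(-V)^i$ is the $i$th power of the derivation $-V$ on functions.

\begin{lemma}\label{lem:divide}
On an open set, let $V$ be a vector field and $D_0$ a differential operator from functions to vector fields. Put $D_i:=\ad_V^iD_0$, and suppose that $\sum_{i=0}^ND_i\circ a_i=0$ for some smooth functions $a_i$. Then $D_0\circ Q=-L_V\circ P$, where
\begin{equation}\label{eq:QP}
Q:=\sum_{i=0}^N(-V)^i\circ a_i,\qquad
P:=\sum_{i=1}^N\sum_{l=0}^{i-1}D_l\circ(-V)^{i-1-l}\circ a_i .
\end{equation}
\end{lemma}

\begin{proof}
By definition, $D_l\circ(-V)=D_{l+1}-L_V\circ D_l$. Induction on $i$ gives
$$
D_0\circ(-V)^i=D_i-L_V\circ\sum_{l=0}^{i-1}D_l\circ(-V)^{i-1-l}.
$$
Compose on the right with $a_i$ and sum over $i$.
\end{proof}

If the $a_i$ are constants and $q(z)=\sum_ia_iz^i$, then $P$ corresponds to the quotient $(q(z)-q(z'))/(z-z')$, with $z$ acting as $\ad_V$ and $z'$ as composition on the right with $-V$. When $z'$ is a simple root of $q$, this quotient is, up to a scalar, the Lagrange polynomial that extracts an eigencomponent in~\cite{Kuranishi,JC}.

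For the Nash--Moser theorem, the relation in Lemma~\ref{lem:divide} has to persist when $V$ is perturbed. We arrange this by working where the shortest such relation is as long as possible.

\begin{proposition}\label{prop:flows}
If $\cD\neq0$, then $G_\cD$ contains the image of a differential family over some ball $B'$, and $G_\cD\cap\Diff(O)\neq\{\id\}$ for every ball $O\subseteq B'$.
\end{proposition}

\begin{proof}
Let $m$ bound the order of $\cD$. Choose a chart domain $\Omega$ and a section $e$ of $E$ over $\Omega$ such that the operator $D_0h:=\cD(he)$ is nonzero.

\xc{Step 1: a relation of maximal length.}
Call a pair $(s,x)\in\Gamma_c(E)\times\Omega$ {\it admissible} if the field $V=\cD s$ does not vanish at $x$. Let $N$ be the largest integer such that the vectors
\begin{equation}\label{eq:independent}
D_0[x],\ (\ad_VD_0)[x],\ \dots,\ (\ad_V^{N-1}D_0)[x]
\end{equation}
are linearly independent for some admissible pair. It is at most the rank of $\sP_m$. To see that $N\geq1$, take $h\in C_c^\infty(\Omega)$ with $D_0h\neq0$. The coefficients of $D_0$ cannot all vanish identically on the open set where $D_0h\neq0$, so some admissible pair $(he,x)$ has $D_0[x]\neq0$.

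Let $(s_0,p)$ be an admissible pair that attains $N$. Multiplying $s_0$ by a small positive number only rescales the vectors~\eqref{eq:independent}. We may thus assume that $e^{\cD s_0}(p)\neq p$. Take a ball $B$ about $p$ with $\overline B\subseteq\Omega$, and $\chi\in C_c^\infty(B)$ equal to $1$ near $p$. For $f\in C^\infty(\overline B)$, define
$$
V_f:=\cD(s_0+\chi fe),\qquad\Phi(f):=e^{V_f}\in G_\cD .
$$
These diffeomorphisms are supported in a fixed compact set, and $\Phi$ is smooth tame by Lemma~\ref{lem:flow}. Choose a ball $B'$ about $p$ with $\chi=1$ on $\overline{B'}$, and a neighborhood $\cU$ of $0$, so that the following hold for $f\in\cU$ and $V=V_f$:
\begin{itemize}
\item $V$ has no zeros on $\overline{B'}$;
\item a fixed $N\times N$ minor of the vectors~\eqref{eq:independent} has no zeros on $\overline{B'}$;
\item $e^V(B')\cap B'=\emptyset$.
\end{itemize}
By the maximality of $N$, the vector $(\ad_V^ND_0)[x]$ lies in the span of~\eqref{eq:independent} for all $f\in\cU$ and $x\in B'$. By~\eqref{eq:pointwise}, we obtain on $B'$ a relation
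$$
\sum_{i=0}^N(\ad_V^iD_0)\circ a_i=0,\qquad a_N=1.
$$
Cramer's rule expresses $a_i(x)$ as a smooth function of $x$ and of a finite jet of $f$ at $x$. Hence the operators $Q_f$ and $P_f$ defined by~\eqref{eq:QP} satisfy (F1).

\xc{Step 2: the derivative.}
Let $h\in C_c^\infty(B')$ and $V=V_f$. Varying $f$ in the direction $Q_fh$ varies $V$ in the direction $D_0Q_fh$, which equals $-L_V(P_fh)$ by Lemma~\ref{lem:divide}. All these fields are supported in $B'$ and are extended by zero. By~\eqref{eq:average},
$$
\dot\Phi_f(Q_fh)=-\int_0^1\frac{d}{dt}(e^{tV})^*(P_fh)\,dt=P_fh-(e^V)^*(P_fh).
$$
The last term vanishes on $B'$, since $e^V(B')\cap B'=\emptyset$. This is (F2).

\xc{Step 3: nontriviality.}
We have $D_0[x]\neq0$ for every $x\in B'$. So there is a nonempty open subset of $B'$ on which $D_0$ has a constant order and a nonzero principal symbol. The operator $Q_0$ has principal symbol $\xi\mapsto(-\langle\xi,V_0\rangle)^N$, which is a nonzero polynomial at each point. The product of the two symbols is nonzero. Thus $L_{V_0}\circ P_0=-D_0\circ Q_0\neq0$, which gives (F3).

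Finally, $D_0$ is nonzero on every ball $O\subseteq B'$. If $h\in C_c^\infty(O)$ and $D_0h\neq0$, then $e^{t\cD(he)}$ is a nontrivial element of $G_\cD\cap\Diff(O)$ for small $t>0$.
\end{proof}

Both main theorems follow.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Proposition~\ref{prop:flows}, a jet-dense subgroup that contains $G_\cD$ satisfies the assumptions of Theorem~\ref{thm:criterion}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $\cD=\nabla$, with $m=1$. Its principal symbol is the isomorphism $g^{-1}\colon T^*M\to TM$, so (S2) holds. A nonzero symmetric bilinear form has a nonzero quadratic form, so (S1) holds. By Theorems~\ref{thm:lie} and~\ref{thm:B}, $G_\nabla=\Diff(M)$. The inverse of $e^{\nabla f}$ is $e^{\nabla(-f)}$, so every element of $G_\nabla$ is a product of gradient flows.
\end{proof}

\section{Optimal transport maps}\label{sec:transport}

In this section, $M$ is a closed, connected Riemannian manifold with distance $\rho$. We call a diffeomorphism $T$ {\it optimal} if, for every probability measure $\mu$ on $M$, the coupling $(\id,T)_*\mu$ minimizes the integral of $\rho^2$ among all couplings of $\mu$ and $T_*\mu$. Since the cost is symmetric, the inverse of an optimal diffeomorphism is optimal.

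In the linear theory, the optimal maps are the positive definite matrices, and Ballantine~\cite{Ballantine} proved that every real matrix of positive determinant is a product of five of them. Abdelgalil and Georgiou~\cite{AG} studied the related holonomy problem for Gaussian measures. We prove a nonlinear counterpart, without a global bound on the number of factors. Density of the products in question is a consequence of~\cite{KMP}; the point here is the equality.

\begin{theorem}\label{thm:transport}
Every element of $\Diff(M)$ is a finite composition of optimal diffeomorphisms.
\end{theorem}

For $f\in C^\infty(M)$, put $T_f(x):=\exp_x(\nabla f(x))$. The following fact is known~\cite[Theorem~13.5]{Villani}, \cite{Glaudo}, and we recall its short proof.

\begin{lemma}\label{lem:optimal}
There is $\varepsilon>0$ such that, whenever $\|f\|_{C^2}<\varepsilon$, the map $T_f$ is an optimal diffeomorphism and belongs to $\Diff(M)$.
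\end{lemma}

\begin{proof}
For small $\varepsilon$, the maps $T_{tf}$, $0\leq t\leq1$, are $C^1$-close to the identity, so they form an isotopy. Choose $r>0$ such that, for every $y$, the metric ball of radius $r$ about $y$ is geodesically convex and $\frac12\rho(\cdot,y)^2$ is smooth on it with Hessian at least $\frac12g$. Decrease $\varepsilon$ so that $|f|<r^2/8$, $|\nabla f|<r/2$, and $\operatorname{Hess}f>-\frac12g$.

Let $y=T_f(x)$. The function $w:=f+\frac12\rho(\cdot,y)^2$ is strictly convex on the ball of radius $r$ about $y$, and $x$ is a critical point of $w$ in this ball. Moreover, $w(x)<r^2/4$, whereas $w>3r^2/8$ outside the ball. Thus $x$ minimizes $w$ on $M$, that is,
$$
f(z)+\tfrac12\rho(z,y)^2\geq f(T_f^{-1}y)+\tfrac12\rho(T_f^{-1}y,y)^2\qquad\text{for all }z,y\in M.
$$
Integrate against any coupling of $\mu$ and $(T_f)_*\mu$. The two terms containing $f$ have the same integral, and the remaining inequality is optimality.
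\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transport}]
Let $G$ be the group generated by the maps $T_f$ with $\|f\|_{C^2}<\varepsilon$. Its elements are compositions of optimal diffeomorphisms, so it suffices to check the assumptions of Theorem~\ref{thm:criterion}.

Let $J_0$ be a jet manifold as in the proof of Theorem~\ref{thm:lie}, and let $f\in C^\infty(M)$. The curve $t\mapsto T_{tf}$ starts at the identity with velocity $\nabla f$. Its lift to $J_0$ is therefore a smooth, consistent one-step scheme for the lift of $\nabla f$. By the convergence of such schemes, the action of $(T_{f/N})^N$ on $J_0$ converges pointwise to that of $e^{\nabla f}$ as $N\to\infty$. Hence the closure of any $G$-orbit in $J_0$ is invariant under all gradient flows. These act transitively on $J_0$, so $G$ is jet-dense.

Next, take balls $B',B$ with $\overline{B'}\subseteq B$, and $\chi\in C_c^\infty(B)$ equal to $1$ on $B'$. For small $f\in C^\infty(\overline B)$, put $\Phi(f):=T_{\chi f}$. This is a nonlinear differential operator, so it is smooth tame. For $h\in C_c^\infty(B')$ and $x\in B'$,
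$$
\dot\Phi_f(h)(x)=\bigl(d_x\Phi(f)\bigr)^{-1}\,d_{\nabla f(x)}\exp_x\bigl(\nabla h(x)\bigr).
$$
The right side is a first-order operator $P_f$ applied to $h$. Its coefficients depend smoothly on $x$ and on the $2$-jet of $f$ at $x$, and $P_0=\nabla\neq0$. Thus $\Phi$ is a differential family, with $Q_f$ the identity. Finally, if $f\neq0$ is small and compactly supported in a ball $O$, then $T_f$ is a nontrivial element of $G\cap\Diff(O)$.
\end{proof}

\begin{remark}
Suppose that $\psi\in\Diff(M)$ preserves the normalized Riemannian volume $\mu_0$, and write $\psi=T^{(N)}\circ\cdots\circ T^{(1)}$ with optimal factors. The measures $\mu_i:=T^{(i)}_*\mu_{i-1}$ have smooth positive densities, and $\mu_N=\mu_0$. Hence every such $\psi$ is exactly the holonomy of a closed chain of optimal transports based at $\mu_0$.
\end{remark}

\end{document}
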